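\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pop}{\mathsf{Pop}}
\DeclareMathOperator{\Tam}{Tam}
\newcommand{\N}{\mathrm{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}
\title{Moving Chips in $\nu$-Tamari Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant found the maximum size of a forward orbit of the pop-stack-sorting operator on an arbitrary $\nu$-Tamari lattice. For the $n^\text{th}$ $m$-Tamari lattice, where this maximum is $m+n-1$, he characterized the elements that attain it and showed that there are \[\frac{1}{n-1}\binom{(m+1)(n-2)+m-1}{n-2}\] of them. We give a short proof of all of these statements. We view the operator as a rule for moving chips and obtain both the maximum and the characterization from one decreasing statistic. The enumeration follows from an explicit bijection with primitive $m$-ballot paths, which supplies a direct explanation that Defant asked for.
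\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

\subsection{Pop-Stack-Sorting}
Let $M$ be a finite lattice, and write $y\lessdot x$ when $x$ covers $y$. The \dfn{pop-stack-sorting operator} of $M$ is given by
\[\Pop(x)=\bigwedge\bigl(\{x\}\cup\{y\in M:y\lessdot x\}\bigr).\]
The \dfn{forward orbit} $O(x)=\{x,\Pop(x),\Pop^2(x),\ldots\}$ is a chain that descends from $x$ to the minimum of $M$, and a basic problem is to decide how long this chain can be. For the weak order on $S_n$, a theorem of Ungar \cite{Ungar} says that the maximum size is $n$.

Defant \cite{Defant} solved the problem for the $\nu$-Tamari lattices of Pr\'eville-Ratelle and Viennot \cite{PV}. If $\nu=\E^{\gamma_0}\N\E^{\gamma_1}\cdots\N\E^{\gamma_n}$ and $\Tam(\nu)$ has more than one element, then the answer is the largest value of $n+\gamma_k-k$ with $k<n$ and $\gamma_k\geq1$. For the $m$-Tamari lattices of Bergeron and Pr\'eville-Ratelle \cite{BP}, he went on to describe and count the elements whose orbits have maximum size. This article reproves these three results \cite[Theorems~4.10, 4.13, and~4.14]{Defant} in full.

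\subsection{Earlier Arguments}
The proof in \cite{Defant} is the closest to ours. It encodes paths by the bracket vectors of Ceballos, Padrol, and Sarmiento \cite{CPS}. The upper bound comes from tracking a set of ``unimpeded'' positions as it spreads through the vector, and sharpness comes from computing one orbit explicitly. The characterization requires three further estimates on individual entries. For the enumeration, Defant builds generating trees for two families of words, verifies that their rules agree, and applies Lagrange inversion. The outcome is that the extremal paths are equinumerous with primitive $m$-ballot paths, and he asks for a more direct reason \cite[Section~5]{Defant}.

For the classical Tamari lattice, the upper bound is easy: each entry of the bracket vector falls at every step until it reaches its minimum. Hong \cite{Hong} uses this observation when counting the elements that are sorted in $t$ steps. The maximum orbit size has also been found for Cambrian lattices \cite{BDH} and for ornamentation lattices \cite{AD}, which generalize Tamari lattices in other directions. The difficulty for general $\nu$ is that an entry can pause before it reaches its minimum. We handle this by counting repeated entries. Their number never grows, and it drops whenever the largest entry pauses.

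Several ingredients come from \cite{Defant}: the use of bracket vectors, the description of a single step of $\Pop$, the example showing that the bound is sharp, and the idea of watching the largest entry descend one unit at a time. We prove everything we need about them. What is new here is the statistic in Lemma~\ref{LemWeight}, its use in Lemma~\ref{LemFull} to treat sharpness and the characterization together, and the bijection in Proposition~\ref{PropBijection}. The only results we quote are the bracket vector model and the classical ballot theorem, neither of which involves $\Pop$.

\subsection{Outline}
Section~\ref{SecTamari} rewrites bracket vectors as arrangements of chips and shows how $\Pop$ moves the chips. Section~\ref{SecOrbits} determines the maximum orbit size for every $\nu$ (Theorem~\ref{ThmMax}) and then characterizes and counts the extremal elements of $m$-Tamari lattices (Theorems~\ref{ThmChar} and~\ref{ThmCount}). Section~\ref{SecFuture} poses a problem.

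\section{$\nu$-Tamari Lattices}\label{SecTamari}

\subsection{Lattice Paths}
We regard a word in the letters $\N=(0,1)$ and $\E=(1,0)$ as a path starting at the origin. Fix
\[\nu=\E^{\gamma_0}\N\E^{\gamma_1}\cdots\N\E^{\gamma_n},\qquad \gamma_0,\ldots,\gamma_n\geq 0.\]
The \dfn{horizontal distance} of a point $(a,k)$ is $\gamma_0+\cdots+\gamma_k-a$. The \dfn{$\nu$-Tamari lattice} $\Tam(\nu)$ consists of the paths that end where $\nu$ ends and never have negative horizontal distance. Its cover relations are $X\E DY\lessdot XD\E Y$, where the subpath $D$ begins with $\N$ and ends as soon as it returns to the horizontal distance at which it began. Its minimum is $\nu$.

For $m\geq1$, the \dfn{$m$-Tamari lattice} is $\Tam_n(m)=\Tam((\N\E^m)^n)$. Its elements are the \dfn{$m$-ballot paths} of \dfn{size} $n$. A nonempty $m$-ballot path is \dfn{primitive} if its horizontal distance vanishes only at its two endpoints.

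\subsection{$\nu$-Bracket Vectors}
Take a board with \dfn{rows} $0,\ldots,n$, where row $k$ has \dfn{sites} $k,\ldots,n$. Given $\mu\in\Tam(\nu)$, start with a stack of $\gamma_0$ chips labeled $0$, and read $\mu$ from left to right.
\begin{itemize}
\item At the $k^\text{th}$ north step, add $\gamma_k$ chips labeled $k$ to the top of the stack.
\item At an east step of height $c$, remove the top chip and put it on site $c$ of the row given by its label.
\end{itemize}
The number of chips in the stack is always the current horizontal distance, so the procedure is well defined and empties the stack. Let $x_{k,1}\leq\cdots\leq x_{k,\gamma_k}$ be the sites of the chips in row $k$, put $x_{k,0}=k$, and write $x(\mu)$ for the array $(x_{k,j})$.

This array is the \dfn{$\nu$-bracket vector} $(b_0(\mu),\ldots,b_{f_n}(\mu))$ cut into rows:
\begin{equation}\label{EqBracket}
b_{f_k-j}(\mu)=x_{k,j},\qquad\text{where }f_k=\gamma_0+\cdots+\gamma_k+k.
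\end{equation}
Indeed, the bracket vector is built by taking the lattice points of $\mu$ in order and writing the height $c$ of each in the rightmost vacant position that is at most $f_c$. The first point of height $c$ fills position $f_c$, and the vacant positions to its left form our stack.

\begin{definition}\label{DefConfig}
Let $x=(x_{k,j})$ be an integer array indexed by $0\leq k\leq n$ and $0\leq j\leq\gamma_k$. A number $c\in\{k,\ldots,n\}$ is a \dfn{$k$-stop} of $x$ if every entry in rows $k+1,\ldots,c$ is at most $c$. We call $x$ a \dfn{configuration} if, for every $k$, we have
\[k=x_{k,0}\leq x_{k,1}\leq\cdots\leq x_{k,\gamma_k}\leq n\]
and every entry of row $k$ is a $k$-stop.
\end{definition}

Under \eqref{EqBracket}, these are exactly the axioms for a $\nu$-bracket vector, namely that $b_{f_k}=k$, that $b_i(\nu)\leq b_i\leq n$, and that $b_i=c$ implies $b_{i'}\leq c$ for $i<i'\leq f_c$. Note that $k$ and $n$ are $k$-stops of every configuration.

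\begin{theorem}[{\cite[Section~4]{CPS}}]\label{ThmCPS}
The map $\mu\mapsto x(\mu)$ is an isomorphism from $\Tam(\nu)$ to the set of configurations under the entrywise order. Meets are entrywise minima.
\end{theorem}

From now on, we identify paths with configurations. The next statement is equivalent to the formula for $\Pop$ in \cite[Proposition~4.4]{Defant}.

\begin{proposition}\label{PropRule}
The configuration $\Pop(x)$ is obtained from $x$ by making the following moves simultaneously: in each row $k$, each occupied site $c>k$ sends one chip to the largest $k$-stop of $x$ that is less than $c$.
\end{proposition}

\begin{proof}
The $k$-stops depend only on rows $k+1,\ldots,n$, and decreasing an entry never destroys a stop. Hence, replacing one entry $x_{k,j}$ with $j\geq1$ by a smaller number $d$ gives a configuration if and only if $d$ is a $k$-stop of $x$ and $d\geq x_{k,j-1}$. Call such a configuration a \emph{lowering} of $x$.

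Given a configuration $y<x$, choose $(k,j)$ such that $y_{k,j}<x_{k,j}$, with $k$ maximal and then $j$ minimal. Then $y_{k,j}$ is a $k$-stop of $x$, and $y_{k,j}\geq y_{k,j-1}=x_{k,j-1}$. Thus, $y$ lies weakly below a lowering of $x$, so the elements covered by $x$ are precisely the maximal lowerings.

Since $x_{k,j-1}$ is a $k$-stop, the entry $x_{k,j}$ can be lowered if and only if $x_{k,j}>x_{k,j-1}$. This selects one chip on each occupied site $c>k$, and the corresponding maximal lowering moves it to the largest $k$-stop less than $c$. Taking the entrywise minimum performs all of these moves at once.
\end{proof}

\begin{example}\label{ExOrbits}
In $\Tam_3(2)$, only the chips in rows $1$ and $2$ can move, so we list only their sites. The forward orbits of $\N\N\E\N\E^5$ and $\N^3\E^6$ are, respectively,
\[(33\mid23)\mapsto(13\mid22)\mapsto(12\mid22)\mapsto(11\mid22)
\quad\text{and}\quad
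(33\mid33)\mapsto(13\mid23)\mapsto(11\mid22).\]
The second orbit is shorter because $2$ is not a $1$-stop of $(13\mid23)$.
\end{example}

\section{Forward Orbits of Maximum Size}\label{SecOrbits}

\subsection{Arbitrary Lattice Paths}
Write $x^t=\Pop^t(x)$. Say that row $k$ is \dfn{sorted} if all of its chips are on site $k$ and \dfn{full} if all of them are on site $n$. Let $\tau_k(x)$ be the least $t\geq0$ such that row $k$ of $x^t$ is sorted. Sorted rows stay sorted, and $\nu$ is the configuration in which every row is sorted, so
\begin{equation}\label{EqOrbit}
|O(x)|=1+\max_k\tau_k(x).
\end{equation}
A row whose index lies outside $K(\nu)=\{k:0\leq k<n,\ \gamma_k\geq1\}$ is always sorted.

If a site $c>k$ of row $k$ holds $p\geq1$ chips, we say that it has $p-1$ \dfn{spare chips}. Let $e_k(x)$ be the total number of spare chips in row $k$, and let $u_k(x)=x_{k,\gamma_k}$ be the largest entry of that row. The \dfn{weight} of row $k$ is
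\[w_k(x)=u_k(x)+e_k(x).\]
It equals $k$ if the row is sorted and exceeds $k$ otherwise. For $k\in K(\nu)$, we have $u_k(x)\leq n$ and $e_k(x)\leq\gamma_k-1$, so
\begin{equation}\label{EqFull}
w_k(x)\leq n+\gamma_k-1,\quad\text{with equality if and only if row $k$ is full.}
\end{equation}

\begin{lemma}\label{LemWeight}
Applying $\Pop$ increases neither $u_k$ nor $e_k$, and it decreases at least one of them unless row $k$ is sorted. Consequently,
\[w_k(x^t)\leq\max\{k,\,w_k(x)-t\}\qquad\text{and}\qquad\tau_k(x)\leq w_k(x)-k.\]
\end{lemma}

\begin{proof}
Chips only move to smaller sites, so $u_k$ does not increase. Every occupied site of row $k$ is a $k$-stop, so chips that leave different sites land on different sites. Thus, an occupied site $c>k$ loses one chip and receives at most one, while an empty site receives at most one. In neither case does the number of spare chips grow. If the row is not sorted, then the site $u_k(x)$ loses a chip and receives none. Either it becomes empty, and $u_k$ decreases, or it loses a spare chip, and $e_k$ decreases.
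\end{proof}

We next ask whether a full row takes all of the time that its weight allows.

\begin{lemma}\label{LemFull}
Suppose $k\in K(\nu)$ and row $k$ of $x$ is full.
\begin{enumerate}[\upshape(a)]
\item If $w_\ell(x)<w_k(x)$ whenever $k<\ell<n$, then $\tau_k(x)=w_k(x)-k$.
\item If some row $\ell$ with $k<\ell<n$ has at least $\gamma_k$ chips on site $n$, then $\tau_k(x)<w_k(x)-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\gamma_k-1$, so that $w_k(x)=n+t$. In each of the rows $0,\ldots,n-1$, site $n$ receives no chips and loses one per step until it is empty. In particular, row $k$ of $x^t$ has exactly one chip on site $n$.

(a) Let $0\leq s\leq n-k-1$. For $k<\ell\leq n-1-s$, Lemma~\ref{LemWeight} gives
\[u_\ell(x^{t+s})\leq w_\ell(x^{t+s})\leq\max\{\ell,\,(n+t-1)-(t+s)\}=n-1-s.\]
Hence, $n-1-s$ is a $k$-stop of $x^{t+s}$. A chip in row $k$ never jumps over a $k$-stop, so induction on $s$ yields $u_k(x^{t+s})\geq n-s$. Taking $s=n-k-1$ shows that row $k$ is still unsorted after $w_k(x)-k-1$ steps. By Lemma~\ref{LemWeight}, it is sorted one step later.

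(b) Row $\ell$ of $x^t$ still has a chip on site $n$, so $n-1$ is not a $k$-stop of $x^t$. The next step therefore decreases $u_k$ by at least $2$. By Lemma~\ref{LemWeight}, that step decreases $w_k$ by at least $2$, and each of the other steps among the first $\tau_k(x)$ decreases it by at least $1$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.10]{Defant}}]\label{ThmMax}
If $K(\nu)$ is empty, then the only forward orbit in $\Tam(\nu)$ has size $1$. Otherwise,
\[\max_{\mu\in\Tam(\nu)}|O(\mu)|=\max_{k\in K(\nu)}(n+\gamma_k-k).\]
\end{theorem}

In \cite{Defant}, the number $\gamma_k$ appears as $f_k-f_{k-1}-1$, with $f_{-1}=-1$.

\begin{proof}
If $K(\nu)$ is empty, then every row is always sorted, so $\Tam(\nu)=\{\nu\}$. Now let $k\in K(\nu)$. Lemma~\ref{LemWeight} and \eqref{EqFull} give $\tau_k(x)\leq n+\gamma_k-k-1$ for all $x$. The array in which row $k$ is full and all other rows are sorted is a configuration. It has $w_\ell=\ell<n\leq w_k$ for $k<\ell<n$, so it attains this bound by Lemma~\ref{LemFull}(a). The theorem follows from \eqref{EqOrbit}.
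\end{proof}

\subsection{$m$-Tamari Lattices}
For the rest of this section, fix $m\geq1$, and take $\gamma_0=0$ and $\gamma_1=\cdots=\gamma_n=m$.

\begin{theorem}[{\cite[Theorem~4.13]{Defant}}]\label{ThmChar}
For $n\geq2$, the maximum size of a forward orbit in $\Tam_n(m)$ is $m+n-1$. A path $\mu$ attains it if and only if row $1$ is full and none of the rows $2,\ldots,n-1$ is full. Equivalently, $b_m(\mu)=n$ and $b_{k(m+1)-1}(\mu)<n$ for all $2\leq k\leq n-1$.
\end{theorem}

\begin{proof}
Here $K(\nu)=\{1,\ldots,n-1\}$, so the maximum in Theorem~\ref{ThmMax} is $m+n-1$, and only $k=1$ attains it. Thus, $|O(\mu)|=m+n-1$ if and only if $\tau_1(\mu)=m+n-2$. By Lemma~\ref{LemWeight} and \eqref{EqFull}, this requires row $1$ to be full, so assume that it is.

If none of the rows $2,\ldots,n-1$ is full, then each has smaller weight than row $1$ by \eqref{EqFull}, and Lemma~\ref{LemFull}(a) gives $\tau_1(\mu)=m+n-2$. If one of them is full, then Lemma~\ref{LemFull}(b) gives $\tau_1(\mu)<m+n-2$. Finally, row $k\geq1$ is full exactly when $x_{k,1}=n$, and $x_{k,1}=b_{k(m+1)-1}(\mu)$ by \eqref{EqBracket}.
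\end{proof}

To count these paths, we read the condition directly from their words. Call the $k^\text{th}$ north step of an $m$-ballot path \dfn{full} if row $k$ is full. This means that all $m$ chips added by that step leave the stack after the last north step of the path. The last north step is always full. We call a nonempty $m$-ballot path \dfn{lean} if no other north step is full.

Cutting a nonempty $m$-ballot path at the $m$ east steps that remove the chips labeled $1$ writes it uniquely as
\[\N B_1\,\E B_2\cdots\E B_{m+1},\]
where the \dfn{blocks} $B_1,\ldots,B_{m+1}$ are arbitrary, possibly empty, $m$-ballot paths. Each block removes exactly the chips that it adds. Suppose the path has size at least $2$, and let $B_i$ be its last nonempty block. Since $B_i$ contains the last north step, we see that:
\begin{enumerate}[(i)]
\item the first north step of the path is full if and only if $i=1$;
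\item no north step in $B_1,\ldots,B_{i-1}$ is full;
\item a north step of $B_i$ is full in the whole path if and only if it is full in $B_i$.
\end{enumerate}
Theorem~\ref{ThmChar} therefore says that, for $\mu\in\Tam_n(m)$ with $n\geq2$,
\begin{equation}\label{EqLean}
|O(\mu)|=m+n-1\quad\Longleftrightarrow\quad\mu=\N Q\,\E^m\text{ for a lean path $Q$ of size $n-1$.}
\end{equation}

For $1\leq j\leq m$, a \dfn{$j$-stem} is a word $X=\N B_1\,\E B_2\cdots\E B_j$ in which $B_1,\ldots,B_j$ are possibly empty $m$-ballot paths.

\begin{proposition}\label{PropBijection}
The rules $\varphi(\N\E^m)=\N\E^m$ and
\[\varphi(X\,P\,\E\,\E^{m-j})=X\,\E\,\varphi(P)\,\E^{m-j}\qquad(\text{$X$ a $j$-stem, $P$ primitive})\]
define a size-preserving bijection $\varphi$ from primitive $m$-ballot paths to lean $m$-ballot paths.
\end{proposition}

\begin{proof}
The only path of size $1$ is $\N\E^m$, which is both primitive and lean. Consider paths of size at least $2$.

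Such a path is primitive if and only if its last nonempty block is $B_j$ for some $j\leq m$. That block splits uniquely into a possibly empty $m$-ballot path followed by a primitive path $P$. Hence, the words $XP\E\,\E^{m-j}$, with $X$ a $j$-stem and $P$ primitive, list each primitive path of size at least $2$ exactly once.

By (i)--(iii), such a path is lean if and only if its last nonempty block is $B_{j+1}$ for some $j\geq1$ and that block is lean. Hence, the words $X\E Q\,\E^{m-j}$, with $X$ a $j$-stem and $Q$ lean, list each lean path of size at least $2$ exactly once. The proposition follows by induction on the size.
\end{proof}

\begin{example}
Let $m=2$. Using the $2$-stem $\N\E$ and then the $1$-stem $\N$, we find that
\[\varphi(\N\E\cdot\N\E^2\cdot\E)=\N\E\cdot\E\cdot\N\E^2
\quad\text{and}\quad
\varphi(\N\cdot\N\E\N\E^3\cdot\E\cdot\E)=\N\cdot\E\cdot\N\E^2\N\E^2\cdot\E.\]
Under \eqref{EqLean}, the second lean path gives $\N^2\E\N\E^2\N\E^5\in\Tam_4(2)$. Listing rows $1,2,3$, we see that its forward orbit has the maximum size $5$:
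\[(44\mid24\mid33)\mapsto(14\mid23\mid33)\mapsto(13\mid22\mid33)\mapsto(12\mid22\mid33)\mapsto(11\mid22\mid33).\]
\end{example}

It remains to count primitive paths. Let $a$ and $b$ be integers with $b\geq0$ and $a>mb$, and consider the words with $a$ letters $\E$ and $b$ letters $\N$. The ballot theorem (see \cite{Renault}) states that exactly $\frac{a-mb}{a+b}\binom{a+b}{b}$ of these words have more than $m$ times as many $\E$'s as $\N$'s in every nonempty prefix.

\begin{theorem}[{\cite[Theorem~4.14]{Defant}}]\label{ThmCount}
For $n\geq2$, the number of paths $\mu\in\Tam_n(m)$ with $|O(\mu)|=m+n-1$ is
\[\frac{1}{n-1}\binom{(m+1)(n-2)+m-1}{n-2}.\]
\end{theorem}

\begin{proof}
By \eqref{EqLean} and Proposition~\ref{PropBijection}, the map $P\mapsto\N\,\varphi(P)\,\E^m$ is a bijection from the primitive paths of size $r=n-1$ to the paths in question. Deleting the initial $\N$ and reversing the word identifies these primitive paths with the words counted by the ballot theorem for $a=mr$ and $b=r-1$. Their number is
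\[\frac{m}{(m+1)r-1}\binom{(m+1)r-1}{r-1}=\frac1r\binom{(m+1)r-2}{r-1},\]
which is the stated formula.
\end{proof}

\section{Future Directions}\label{SecFuture}

In an $m$-Tamari lattice, every full row with index in $K(\nu)$ satisfies one of the two hypotheses of Lemma~\ref{LemFull}. This can fail for other paths $\nu$. A row $\ell>k$ with $\gamma_\ell>\gamma_k$ may weigh as much as a full row $k$ while having fewer than $\gamma_k$ chips on site $n$, and the lemma does not decide whether it forces a chip in row $k$ to skip a site. Understanding this situation is the natural first step toward the following problem.

\begin{problem}
For an arbitrary lattice path $\nu$, characterize and count the elements of $\Tam(\nu)$ whose forward orbits have maximum size.
\end{problem}

\end{document}
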